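# Ground state, inertia and long-time motion of a macroscopic body in the electromagnetic vacuum

Claude

*Autonomous unpublished manuscript*

**Abstract.** The centre of mass motion of a dispersive and absorbing body in the quantized electromagnetic field is treated without perturbation theory. We start from Horsley's Hamiltonian with a fixed wave-number cutoff, and allow any mass, shape and dielectric constant. At zero total momentum there is a unique ground state, even when the absorption is ohmic. The inertia added by the vacuum is bounded by an explicit integral of the susceptibilities. This gives an error bound showing that a wave packet moves freely for many spreading times, and a limit theorem that identifies its mass. If the absorption vanishes fast enough at low frequency, there are packets that never radiate, for all momenta below $Mc$. The same argument shows that the effective mass of the spinless Pauli–Fierz electron is finite at every coupling.

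---

Levitated nanoparticles can now be cooled into the quantum regime, and much current effort goes into releasing them so that their wave functions expand [1]. Even in a perfect vacuum such a particle has a fluctuating polarization, a continuum of internal modes that absorb light, and a cloud of virtual photons. It is usually assumed that at zero temperature the centre of mass nevertheless obeys the free Schrödinger equation. Here we ask whether this follows from macroscopic electromagnetism, and with what accuracy.

The Hamiltonian needed to pose the question was derived by Horsley [2], who extended the oscillator description of absorbing media [3] to a body with a dynamical centre of mass. He obtained the classical force, and followed a wave packet to first order in its displacement. That calculation applies while the packet remains narrow, and it produces pairs of excitations whose eventual effect is undetermined. He left the ground state as an open problem.

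There is much related work. Hamiltonians are known for movable mirrors and lossless dielectrics [4], and the mass shift, dressed vacuum and decoherence of mirrors have been calculated perturbatively [5]. For absorbing bodies there are master equations for thermal emission [6] and, most recently, the mean force under arbitrary quantum illumination [7]. These treatments do not bound the error in the state of a freely moving body.

Rigorous results exist for electrons and atoms, including ground states at fixed momentum [8–11] and effective dynamics for weakly coupled or heavy particles [12]. A macroscopic body differs in having a gapless continuum of internal modes. Ohmic absorption is infrared critical, and in the spin–boson model it destroys the ground state at strong coupling [13]. Upper bounds on the inertia are a further obstacle. Polzer's recent bound for polarons uses a spectral gap [14]. For the electromagnetic field, Futakuchi [15] proves lower bounds and notes that finiteness of the effective mass at arbitrary coupling is unknown even for one electron.

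We find the ground state of Horsley's Hamiltonian, bound its effective mass, and replace the first order wave packet by the non-perturbative results (24), (27) and (28). The main new step is the inequality (17), which controls the momentum of the photon cloud without a gap.

## I. Action and classical momentum balance

We set $\hbar=c=\epsilon_0=\mu_0=1$. The body has mass $M$, centre of mass $\mathbf R$ and a fixed orientation, and occupies a bounded region $V$ in its own frame. The Lagrangian of [2] is

$$
\begin{aligned}
L={}&\tfrac12M\dot{\mathbf R}^2+\int d^3x\,\Big\{\tfrac12(\mathbf E^2-\mathbf B^2)+\mathbf P\cdot(\mathbf E+\dot{\mathbf R}\times\mathbf B)+\mathbf M\cdot(\mathbf B-\dot{\mathbf R}\times\mathbf E)\\
&+\tfrac12\sum_{\lambda=E,B}\int_0^\infty d\omega\,\big[\big((\partial_t+\dot{\mathbf R}\cdot\nabla)\mathbf X^\lambda_\omega\big)^2-\omega^2(\mathbf X^\lambda_\omega)^2\big]\Big\}.
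\end{aligned}\tag{1}
$$

Here $\mathbf P=\int\alpha_E\mathbf X^E_\omega d\omega$ and $\mathbf M=\int\alpha_B\mathbf X^B_\omega d\omega$, with $\alpha_\lambda^2=(2\omega/\pi)\,\mathrm{Im}\chi_\lambda(\mathbf x-\mathbf R,\omega)\ge0$. The Kramers–Kronig relations give the static susceptibilities as $\chi_\lambda(\mathbf x,0)=(2/\pi)\int_0^\infty\mathrm{Im}\chi_\lambda\,d\omega/\omega$. We assume throughout that

$$
\chi\equiv\sup_{\mathbf x}\chi_E(\mathbf x,0)<\infty,\qquad b^2\equiv\sup_{\mathbf x}\chi_B(\mathbf x,0)<1,\qquad \nu\equiv\sup_{\lambda,\mathbf x}\frac2\pi\int_0^\infty\mathrm{Im}\chi_\lambda\,d\omega<\infty. \tag{2}
$$

These conditions describe an insulator with a positive static permeability, and they allow ohmic absorption, as in the Lorentz model. Where stated, we also use the *superohmic* condition

$$
\sum_\lambda\int_Vd^3x\int_0^\infty\frac{\mathrm{Im}\chi_\lambda}{\omega^2}\,d\omega<\infty. \tag{3}
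$$

We make one addition to the theory of [2], so that its operators are well defined. The potentials in (1) are restricted to wave numbers $|\mathbf k|\le\Lambda$, where $\Lambda^{-1}$ is the length over which the macroscopic fields are averaged. Only the corresponding Fourier components of $\mathbf P$ and $\mathbf M$ then enter, and from now on these symbols denote those components. Our bounds involve the constants

$$
\kappa=\min\Big\{\frac1{2+\chi},\,1-b\Big\},\qquad W=\frac{\Lambda^3}{\pi^3}\sum_\lambda\int_Vd^3x\int_0^\infty\Big(1+\frac\Lambda\omega\Big)\mathrm{Im}\chi_\lambda\,d\omega. \tag{4}
$$

### A. Fields measured from the centre of mass

Let $\mathbf p$, $\boldsymbol\Pi$ and $\boldsymbol\Pi^\lambda_\omega$ be conjugate to $\mathbf R$, the transverse vector potential and $\mathbf X^\lambda_\omega$. The non-relativistic Hamiltonian obtained from (1) in [2] is our starting point. It is $(\mathbf p+\boldsymbol\Gamma)^2/2M+H_0$, where

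$$
H_0=\frac12\int d^3x\,\Big\{(\boldsymbol\Pi+\mathbf P)^2+\mathbf B^2-2\mathbf M\cdot\mathbf B+\sum_\lambda\int d\omega\,\big[(\boldsymbol\Pi^\lambda_\omega)^2+\omega^2(\mathbf X^\lambda_\omega)^2\big]\Big\}, \tag{5}
$$

$$
\boldsymbol\Gamma=\int d^3x\,\big[\mathbf M\times(\boldsymbol\Pi+\mathbf P)+\mathbf P\times\mathbf B\big]+\boldsymbol{\mathcal P}_X,\qquad \boldsymbol{\mathcal P}_X=-\sum_\lambda\int d^3x\,d\omega\,(\nabla\otimes\mathbf X^\lambda_\omega)\cdot\boldsymbol\Pi^\lambda_\omega. \tag{6}
$$

Following Lee, Low and Pines [16], we measure all fields from the point $\mathbf R$. This removes $\mathbf R$ from the couplings and replaces $\mathbf p$ by $\mathbf p+\int\boldsymbol\Pi\times\mathbf B\,d^3x-\boldsymbol{\mathcal P}_X$, the new $\mathbf p$ being the conserved total momentum. The oscillator momentum $\boldsymbol{\mathcal P}_X$ cancels, leaving

$$
H(\mathbf p)=\frac{(\mathbf p-\mathbf G)^2}{2M}+H_0,\qquad \mathbf G=\int\mathbf E\times\mathbf H\,d^3x, \tag{7}
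$$

where we now write $\mathbf E=-(\boldsymbol\Pi+\mathbf P)$ and $\mathbf H=\mathbf B-\mathbf M$. No expansion in the displacement has been made. The oscillators outside $V$ have decoupled and are omitted.

Equation (7) gives $M\dot{\mathbf R}+\mathbf G=\mathbf p$, the familiar identification of the Abraham momentum as the kinetic momentum of light [2,17]. Since $b<1$, classically $H_0\ge\frac12\int(\mathbf E^2+\mathbf H^2)\,d^3x\ge|\mathbf G|$, so that

$$
H(\mathbf p)\ge\frac{p^2}{2M}+\Big(1-\frac pM\Big)H_0. \tag{8}
$$

For $p<M$, uniform motion with no field excited is therefore the classical state of least energy. In the quantum theory $\mathbf G$ fluctuates and (7) is quartic in the fields, so a different argument is needed.

## II. Quantum theory of a free body

Let $\mathfrak h=\mathfrak h_\gamma\oplus\mathfrak h_E\oplus\mathfrak h_B$ be the real Hilbert space of modes. The space $\mathfrak h_\gamma$ consists of transverse fields with $|\mathbf k|\le\Lambda$, and $\mathfrak h_\lambda=L^2((0,\infty)\times V;\mathbb R^3)$. On $\mathfrak h$, the operator $\omega$ multiplies by $|\mathbf k|$ or by the oscillator frequency.

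We introduce $\mathfrak h$-valued canonical variables $q,\pi$, with annihilation operators $a=(q+i\pi)/\sqrt2$ on the Fock space $\mathcal F$. The free energy and number operators are $H_f$ and $N$. With $y=\omega^{1/2}\pi$ and $z=\omega^{1/2}q$, the fields are

$$
\boldsymbol\Pi=y_\gamma,\quad \mathbf B=\mathsf c\,z_\gamma,\quad \omega\mathbf X^E=-y_E,\quad \boldsymbol\Pi^E=z_E,\quad \omega\mathbf X^B=z_B,\quad\boldsymbol\Pi^B=y_B, \tag{9}
$$

where $\mathsf c=\mathrm{curl}/|\mathbf k|$ is an isometry. Position and momentum have been exchanged for the electric oscillators. This makes $\mathbf G$ linear in $\pi$, much as in Hiroshima's treatment of the electron [9].

We have $\mathbf P=-m_Ey_E$ and $\mathbf M=m_Bz_B$, where $m_\lambda f$ is the part of $\int(\alpha_\lambda/\omega)f\,d\omega$ with $|\mathbf k|\le\Lambda$. Writing $\|\cdot\|_2$ for the Hilbert–Schmidt norm,

$$
\|m_E\|^2\le\chi,\quad\|m_B\|\le b,\quad\|m_\lambda\omega^{1/2}\|^2\le\nu,\quad\sum_\lambda\big(\|m_\lambda\omega^{1/2}\|_2^2+\Lambda\|m_\lambda\|_2^2\big)=W. \tag{10}
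$$

The first three relations follow from the Cauchy–Schwarz inequality. The last holds because there are $\Lambda^3/2\pi^2$ vector modes per unit volume below the cutoff.

Dropping a constant by normal ordering, $H_0=\frac12:\!\langle y,\mathcal Ay\rangle+\langle z,\mathcal Bz\rangle\!:$ with

$$
\langle y,\mathcal Ay\rangle=|y_\gamma-m_Ey_E|^2+|y_E|^2+|y_B|^2,\qquad\langle z,\mathcal Bz\rangle=|z|^2-2\langle\mathsf cz_\gamma,m_Bz_B\rangle. \tag{11}
$$

From (10), $|y_\gamma|^2\le(1+\chi)\langle y,\mathcal Ay\rangle$ and $\mathcal A,\mathcal B\ge\kappa$. The component of $\mathbf G$ along a unit vector $\mathbf u$ is

$$
G_u=\langle y_\gamma-m_Ey_E,\ \mathbf u\times(\mathsf cz_\gamma-m_Bz_B)\rangle=\langle\pi,\mathsf t_uq\rangle+\langle y,d_uz\rangle\equiv\langle\pi,T_uq\rangle. \tag{12}
$$

Here $\mathsf t_u=-\mathbf u\cdot\nabla_{\mathbf x}$ acts on $\mathfrak h_\gamma$ and gives the free photon momentum, while $d_u$ collects the three terms containing $m_\lambda$.

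Appendix A defines truncations $H_n(\mathbf p)$ to finitely many modes, and shows that $H(\mathbf p)$ is essentially self-adjoint on the set $\mathcal D$ of states with finitely many quanta in such modes. The full Hamiltonian $H$ is the direct integral of the $H(\mathbf p)$. With $\mathcal E(\mathbf p)=\inf\operatorname{spec}H(\mathbf p)$, the appendix also gives

$$
H(\mathbf p)\ge H_0\ge\kappa H_f-\frac W\kappa,\qquad\mathcal E(0)\le\frac{3(\Lambda+\nu)W}{4M}. \tag{13}
$$

### A. Ground state of the body and field

A ground state could fail to exist through an accumulation of infinitely many soft quanta. Appendix B excludes this, and establishes the following.

1. *For every $0<M\le\infty$, $H(0)$ has a normalized ground state $\Psi$, unique up to a phase.*
2. *As $M\to\infty$, $\Psi$ converges in norm to the polariton vacuum $\Omega$, the ground state of $H_0$.*
3. *Under (3), $\mathcal E(\mathbf p)$ is an eigenvalue whenever $p<M$. Its eigenprojection $Q_{\mathbf p}$ satisfies $\|(1-Q_{\mathbf p})\Psi\|\to0$, both as $\mathbf p\to0$ at fixed $M$ and as $M\to\infty$ at fixed $\mathbf p$.*

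Phases are fixed by taking $\Psi$ and $\Omega$ positive as functions of $q$.

In the laboratory frame, the lowest state thus has a completely delocalized centre of mass, accompanied at each $\mathbf R$ by the translate of $\Psi$. This answers the question left open in [2]. The candidate considered there, with no polaritons at each $\mathbf R$, is its limit for a heavy body.

### B. Inertia of the virtual cloud

We next ask how much the cloud adds to the mass. Take a normalized $\Phi\in\mathcal D$ and a truncation that contains it, so that $\Phi$ is a function of finitely many $q$ and $\pi=-i\nabla$. The truncated $T_u$ is traceless, because $\mathsf t_u$ is antisymmetric and $d_u$ has no diagonal blocks. Hence $G_u=-i\langle T_uq,\nabla\rangle$.

As in Leggett's bounds on superfluid inertia [18], we separate modulus and phase, $\Phi=\rho e^{i\theta}$. The modulus is Lipschitz, and $\rho\nabla\theta$ means $\mathrm{Im}(\Phi^*\nabla\Phi)/\rho$ where $\rho>0$. Every derivative in the Hamiltonian occurs in the square of a real vector field, so the energy splits exactly:

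$$
\langle\Phi,H_n(\mathbf p)\Phi\rangle=\langle\rho,H_n(0)\rho\rangle+\frac\Theta2+\frac1{2M}\int\rho^2\,|\mathbf p-\mathbf g|^2dq, \tag{14}
$$

where

$$
Y=\omega^{1/2}\nabla\theta,\qquad\Theta=\int\rho^2\langle Y,\mathcal AY\rangle\,dq,\qquad g_u=\langle\nabla\theta,T_uq\rangle. \tag{15}
$$

The field can therefore carry a mean momentum $\bar g=\int\rho^2g_u\,dq$ only through a phase gradient, which costs the energy $\Theta/2$. We now bound $\bar g$ in terms of $\Theta$ and $h=\langle\rho,H_f\rho\rangle$.

A direct estimate of the $\mathsf t_u$ term would contain the zero point energy of all space. However, $\mathsf t_u$ is antisymmetric, so an integration by parts gives

$$
\int\langle\rho\nabla\theta,\mathsf t_u\nabla\rho\rangle\,dq=-\frac12\,\mathrm{Im}\int\sum_{jl}(\mathsf t_u)_{jl}\,\partial_j\Phi^*\,\partial_l\Phi\,dq=0. \tag{16}
$$

We may thus replace $q\rho$ by $(q+\nabla)\rho=\sqrt2\,a\rho$, which has no zero point contribution. Since $|\mathbf u\cdot\mathbf k|\le\omega$,

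$$
\Big|\int\rho^2\langle\nabla\theta,\mathsf t_uq\rangle\,dq\Big|=\sqrt2\,\Big|\int\langle\rho\nabla\theta,\mathsf t_u\,a\rho\rangle\,dq\Big|\le\sqrt{2h}\;\|\rho Y_\gamma\|. \tag{17}
$$

The right hand side is at most $[2(1+\chi)h\Theta]^{1/2}$.

The remaining terms of $g_u$ are $-\langle Y_E,m_E^T(\mathbf u\times\mathsf cz_\gamma)\rangle$ and $-\langle Y_\gamma-m_EY_E,\mathbf u\times m_Bz_B\rangle$. For any operator $S$ on the modes, the commutation relations give $\|Sz\rho\|^2\le2\|S\|^2h+\|S\omega^{1/2}\|_2^2$. The averages of these two terms are therefore bounded by $[\Theta(2\chi h+\Lambda\|m_E\|_2^2)]^{1/2}$ and $[\Theta(2h+\|m_B\omega^{1/2}\|_2^2)]^{1/2}$. Adding the three contributions and using $1+\chi\le1/\kappa$,

$$
\bar g^2\le\mu\,\Theta,\qquad\mu=\frac{12h}\kappa+3W. \tag{18}
$$

Choose $\mathbf u$ along $\mathbf p$. The last two terms of (14) are then at least $\bar g^2/2\mu+(p-\bar g)^2/2M$, and this is at least $p^2/2(M+\mu)$.

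We can now let $n\to\infty$. The state $\rho$ excites only the finitely many modes that $\Phi$ does, and in those variables $(1+|q|^2)\rho$ and $(1+|q|)\nabla\rho$ are square integrable. It therefore lies in the form domain of $H(0)$, and $\langle\rho,H_n(0)\rho\rangle\to\mathcal E(0)+x$ for some $x\ge0$. By (13) and $\kappa\le\frac12$, we have $\mu\le\Delta+12x/\kappa^2$, where

$$
\Delta=\frac{13W}{\kappa^3}\Big(1+\frac{\Lambda+\nu}M\Big). \tag{19}
$$

Since $\mathcal D$ is a core,

$$
\mathcal E(\mathbf p)-\mathcal E(0)\ge\min_{x\ge0}\Big[x+\frac{p^2}{2(M+\Delta+12x/\kappa^2)}\Big]. \tag{20}
$$

This is positive for every $\mathbf p\ne0$, and the minimum is at $x=0$ when $p\le\kappa M/\sqrt6$. For an upper bound, note that $\mathcal E(0)$ is approached by real trial functions, for which $\langle\mathbf G\rangle=0$. We have shown that

$$
\boxed{\ \frac{p^2}{2(M+\Delta)}\le\mathcal E(\mathbf p)-\mathcal E(0)\le\frac{p^2}{2M}\qquad(p\le\kappa M/3).\ } \tag{21}
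$$

This is the quantum counterpart of (8), and it requires no small coupling. The added mass is at most $\Delta$, which for a macroscopic body is proportional to the volume and independent of the shape.

The argument also applies to the spinless Pauli–Fierz electron, with $H(\mathbf p)=H_f+(\mathbf p-\mathbf P_f-e\mathbf A(0))^2/2m_e$. Here $\mathbf P_f$ is the photon momentum, $\mathbf A$ has the sharp cutoff $\Lambda$, and $\alpha=e^2/4\pi$. This operator is self-adjoint on the domain of $H_f+\mathbf P_f^2$ for every $e$ [9,10], so states of finitely many modes again form a core.

The unitary $i^N$ commutes with $H_f$ and $\mathbf P_f$, and turns $e\,\mathbf u\cdot\mathbf A(0)$ into $\langle\pi,w_u\rangle$, where

$$
|\omega^{-1/2}w_u|^2=\frac{2e^2}3\int_{|\mathbf k|\le\Lambda}\frac{d^3k}{(2\pi)^3k^2}=\frac{4\alpha\Lambda}{3\pi}.
$$

Then (14) holds with $\mathcal A=1$ and $g_u=\langle\nabla\theta,\mathsf t_uq+w_u\rangle$. From (17), $\bar g^2\le(4h+8\alpha\Lambda/3\pi)\Theta$, and in this model $h\le\mathcal E(0)+x$. Minimizing over $x$ as before,

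$$
\mathcal E(\mathbf p)-\mathcal E(0)\ge\frac{p^2}{2\,[\,m_e+4\mathcal E(0)+8\alpha\Lambda/3\pi\,]}\qquad(p\le m_e/2). \tag{22}
$$

The bare vacuum gives $\mathcal E(0)\le\alpha\Lambda^2/2\pi m_e$, so the effective mass is finite for every $\alpha$ and $\Lambda$. Lieb and Loss proved that $\mathcal E(0)=O(\Lambda^{12/7})$ at fixed $\alpha$ and $m_e$ [19], and hence the effective mass is $O(\Lambda^{12/7})$. This supplies the upper bound left open in [15], where a lower bound of order $\Lambda^{8/7-\epsilon}$ is proved.

### C. Motion of a wave packet

We return to the dielectric body, and consider the initial state $f\otimes\Psi$, where $f(\mathbf R)$ is any normalized wave function with finite $\langle p^2\rangle$.

For $p\le\kappa M/3$, let $L=H(\mathbf p)-\mathcal E(0)-p^2/2M$. Its mean in $\Psi$ vanishes because $\Psi$ is real, while (21) gives $L\ge-\Delta p^2/2M^2$. The positive and negative parts of $L$ then have equal means, so $\langle|L|\rangle\le\Delta p^2/M^2$. Using $|e^{is}-1|^2\le2|s|$,

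$$
\|(e^{-itL}-1)\Psi\|^2\le2\Delta|t|\,p^2/M^2. \tag{23}
$$

For larger $p$ the left hand side is at most $4\le36p^2/\kappa^2M^2$. Integrating over momentum, we find for every $t$

$$
\boxed{\ \big\|e^{-it(H-\mathcal E(0))}f\otimes\Psi-\big(e^{-itp^2/2M}f\big)\otimes\Psi\big\|^2\le\Big(2\Delta|t|+\frac{36}{\kappa^2}\Big)\frac{\langle p^2\rangle}{M^2}.\ } \tag{24}
$$

The displacement does not appear in (24), so $f$ may be a superposition of widely separated packets. The norm on the left bounds the error in the probability of any outcome of a position measurement. It therefore limits the loss of interference that the vacuum can cause.

If the field starts in another state $\Psi'$, the norm error increases by at most $\|\Psi'-\Psi\|$. By statement 2, a heavy body prepared in the polariton vacuum also spreads freely.

For $f\propto e^{-R^2/2\sigma^2}$ the spreading time is $T_s=M\sigma^2$, and the right hand side of (24) is

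$$
3\,\frac\Delta M\,\frac{|t|}{T_s}+\frac{54}{(\kappa M\sigma)^2}. \tag{25}
$$

As an illustration, take a non-magnetic glass of density $2.2\,\mathrm{g\,cm^{-3}}$, with $\chi=3$, $\nu=30\,$eV and $\Lambda=1\,\mathrm{nm}^{-1}$. Then $W/V\approx31\,\mathrm{eV\,nm^{-3}}$ and $\Delta/M<5\times10^{-8}$. For the packet considered in [2], $M=10^{-14}\,$kg and $\sigma=1\,$nm, so that $T_s\approx100\,$s and the second term of (25) is below $10^{-35}$. The error in norm stays below one percent for $600$ spreading times.

The growth of (24) with time allows for a shift in the mass, which we now identify. We adapt the argument that Kipnis and Varadhan used for reversible diffusions [20]. Fix $\mathbf p$, and put $K=H(0)-\mathcal E(0)$, $Z=-\mathbf p\cdot\mathbf G/M$ and

$$
L_\epsilon=\frac{H(\epsilon\mathbf p)-\mathcal E(0)}{\epsilon^2}=\frac K{\epsilon^2}+\frac Z\epsilon+\frac{p^2}{2M}\ge0.
$$

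Evaluate this form on $\Psi-\epsilon\phi$, with $\phi$ in the form domain, and let $\epsilon\to0$. The result is $\langle\phi,K\phi\rangle-2\,\mathrm{Re}\langle\phi,Z\Psi\rangle+p^2/2M\ge0$ for all such $\phi$. Hence $Z\Psi=K^{1/2}\xi$ for some $\xi\perp\Psi$, and we can define

$$
\tfrac12\,\mathbf p\cdot M_*^{-1}\cdot\mathbf p\equiv e_*=\frac{p^2}{2M}-\|\xi\|^2=\frac{p^2}{2M}-\frac{\|K^{-1/2}\,\mathbf p\cdot\mathbf G\,\Psi\|^2}{M^2}. \tag{26}
$$

Because $\Psi$ is unique, for any $\delta>0$ we can choose $\phi$ with $\|\xi-K^{1/2}\phi\|\le\delta$. In the sense of forms,

$$
(L_\epsilon-e_*)(\Psi-\epsilon\phi)=\epsilon^{-1}K^{1/2}(\xi-K^{1/2}\phi)+\big(\|\xi\|^2\Psi-Z\phi\big)-\epsilon\|\xi\|^2\phi.
$$

The component of the middle term along $\Psi$ is at most $\delta\|\xi\|$ in modulus. Positivity of $L_\epsilon$ at momentum $2\mathbf p$ gives $L_\epsilon+z_0\ge\frac12(\epsilon^{-2}K+1)$, with $z_0=\frac12+p^2/2M$. Moreover $(\epsilon^{-2}K+1)^{-1/2}$ tends strongly to the projection onto $\Psi$. Therefore

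$$
\limsup_{\epsilon\to0}\big\|(L_\epsilon+z_0)^{-1/2}(L_\epsilon-e_*)(\Psi-\epsilon\phi)\big\|\le\sqrt2\,(1+\|\xi\|)\,\delta.
$$

As $\delta$ is arbitrary, the spectral measure of $L_\epsilon$ in $\Psi$ concentrates at $e_*$. Together with (21), this shows that the tensor $M_*$ satisfies $M\le M_*\le M+\Delta$. Now let $f_\sigma(\mathbf R)=\sigma^{-3/2}f(\mathbf R/\sigma)$ and $\epsilon=1/\sigma$. For any fixed value of $t/T_s$, dominated convergence gives

$$
\lim_{\sigma\to\infty}\big\|e^{-it(H-\mathcal E(0))}f_\sigma\otimes\Psi-\big(e^{-it\,\mathbf p\cdot M_*^{-1}\cdot\mathbf p/2}f_\sigma\big)\otimes\Psi\big\|=0. \tag{27}
$$

In this limit the whole effect of the vacuum on the motion is to replace $M$ by $M_*$, however light or strongly absorbing the body.

Under (3) the restriction on time can be removed. The state with momentum amplitude $\hat f(\mathbf p)Q_{\mathbf p}\Psi$ evolves exactly by the phase $e^{-it\mathcal E(\mathbf p)}$, where we set $Q_{\mathbf p}=0$ for $p\ge M$. Consequently

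$$
\sup_t\big\|e^{-itH}f\otimes\Psi-\big(e^{-it\mathcal E(\mathbf p)}f\big)\otimes\Psi\big\|^2\le4\int|\hat f(\mathbf p)|^2\,\|(1-Q_{\mathbf p})\Psi\|^2\,d^3p. \tag{28}
$$

By statement 3, the right hand side vanishes as the packet is made wide, or as the body is made heavy at fixed $f$. The exact packets spread indefinitely without emitting anything. For these materials, the pair creation found in [2] thus depends on how the field was prepared, and is not a necessary part of the spreading.

## III. Conclusions

We have shown that an isolated absorbing body has a unique ground state at zero momentum, and that the vacuum raises its mass by no more than the explicit amount (19). Its centre of mass obeys the free Schrödinger equation to within the error (24), and with the exact mass (26) in the limit of wide packets. For superohmic absorption, the motion with dispersion $\mathcal E(\mathbf p)$ is controlled uniformly in time.

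These results concern a single non-rotating insulator at zero temperature. The bound $\Delta$ grows with the cutoff, and we make no claim about $\Lambda\to\infty$. We have not obtained rates for the limits in statements 2 and 3. Nor have we decided whether $\mathcal E(\mathbf p)$ is an eigenvalue at $\mathbf p\neq0$ for ohmic absorption. The results (21), (24) and (27) do not depend on that question.

## Appendix A: Finite mode expansion and stability

Let $\mathcal C$ stand for any of $\mathcal A-1$, $\mathcal B-1$, $d_u$ and $d_u^T$, with $\mathbf u$ along a coordinate axis. Each block of $\mathcal C$ contains a factor $m_\lambda$ or $m_\lambda^T$ for each of its oscillator indices. We record three consequences.

- By (10), $(1+\omega^{1/2})\,\mathcal C\,(1+\omega^{1/2})$ is Hilbert–Schmidt.
- The operator $(1+\omega^{1/2})\,\mathcal C\,\omega^{-1/2}$ is Hilbert–Schmidt on $\mathfrak h_\gamma$, since $\int_{k\le\Lambda}d^3k/k<\infty$. Under (3) it is Hilbert–Schmidt on all of $\mathfrak h$.
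- The operators $(1+\omega^{-1/2})T_u$ and $(1+\omega^{-1/2})T_u^T$ are bounded.

To truncate, divide the ball $|\mathbf k|\le\Lambda$ and the frequency axis into dyadic cells of side $4^{-n}$, and keep those on which $2^{-n}\le\omega\le2^n$. On each retained cell, $\omega$ varies by at most a factor of two. Multiply the normalized indicator of each cell by real polarization vectors that are even in $\mathbf k$, or by the first $n$ members of a real orthonormal basis of $L^2(V;\mathbb R^3)$.

The resulting modes $e_j$ span the complexifications of increasing subspaces $\mathfrak h_n$, whose union is a core for $\omega$. Let $J_n$ be the projection onto $\mathfrak h_n$, and $\omega_n=J_n\omega J_n$. Then $\omega^{1/2}\omega_n^{-1/2}$ is an isometry on $\mathfrak h_n$.

We define $H_n(\mathbf p)$ by restricting $q$ and $\pi$ to $\mathfrak h_n$ in (11) and (12). The truncated free energy and photon momentum are diagonal: $a_j=a(e_j)$ removes an energy $\omega_j$ and a momentum $\mathbf k_j$, both cell averages. Thus $|\mathbf k_j|\le\omega_j$, and $\mathbf k_j=0$ for oscillator modes. We take $a(f)$ to be linear in $f$. The set $\mathcal D$ consists of states with finitely many quanta in some $\mathfrak h_n$, and $H_n(\mathbf p)\Phi\to H(\mathbf p)\Phi$ for $\Phi\in\mathcal D$.

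To prove (13), let $A$ and $B$ be the compressions to $\mathfrak h_n$ of the non-negative operators $\omega^{1/2}(\mathcal A-\kappa)\omega^{1/2}$ and $\omega^{1/2}(\mathcal B-\kappa)\omega^{1/2}$. With $\beta=(B^{1/2}q+iA^{1/2}\pi)/\sqrt2$, the commutation relations give

$$
H_{0,n}-\kappa H_{f,n}=\beta^\dagger\cdot\beta-\tfrac14\|A^{1/2}-B^{1/2}\|_2^2. \tag{A1}
$$

Put $\omega'=(1-\kappa)\omega_n$. The matrix $X=A^{1/2}-\omega'^{1/2}$ solves $A^{1/2}X+X\omega'^{1/2}=A-\omega'$. Taking matrix elements between eigenvectors of $A$ and of $\omega'$,

$$
\|X\|_2^2\le\|(A-\omega')\,\omega'^{-1/2}\|_2^2\le2\|\omega^{1/2}(\mathcal A-1)\|_2^2.
$$

The same holds for $B$. By (10), the constant subtracted in (A1) is therefore at most

$$
\|\omega^{1/2}(\mathcal A-1)\|_2^2+\|\omega^{1/2}(\mathcal B-1)\|_2^2\le(1+\chi)W\le W/\kappa.
$$

In the bare vacuum $\langle H_0\rangle=0$, $\langle\mathbf G\rangle=0$ and $\langle G_u^2\rangle\le\frac12\|\omega^{1/2}d_u\omega^{1/2}\|_2^2\le\frac12(\Lambda+\nu)W$. This proves (13) for every $H_n$, and in the limit.

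For self-adjointness, note that $I=H(\mathbf p)-H_f$ changes $N$ by at most four, and that $I(N+1)^{-2}$ is bounded. The closure of $H(\mathbf p)$ on $\mathcal D$ is thus defined on all states in the domain of $H_f$ that have finitely many quanta. If $H(\mathbf p)^*\psi=\ell\psi$ with $\ell$ real, testing against such states shows that every fixed-$N$ component of $\psi$ is in the domain of $H_f$. For a real function $\zeta(N)$ of finite support,

$$
\langle\zeta\psi,(H(\mathbf p)-\ell)\zeta\psi\rangle=-\tfrac12\langle\psi,[\zeta,[\zeta,I]]\psi\rangle. \tag{A2}
$$

With $\zeta=\zeta_s\equiv\max\{0,1-s^{-1}\ln(N+1)\}$, the double commutator has norm $O(s^{-2})$. If $\ell<-W/\kappa$, letting $s\to\infty$ forces $\psi=0$. This proves essential self-adjointness, and the proof applies equally to $H_n$.

Finally, let $\psi$ be an eigenvector of $H_n$ and take $\zeta=(N+1)^r\zeta_s$. The right hand side of (A2) is at most $C_r\|(N+1)^r\psi\|^2$, while $H_n\ge\kappa2^{-n}N-W/\kappa$. By induction all moments of $N$ are finite. The eigenvectors of $H_n$ are therefore Schwartz functions, which justifies the commutators used below.

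## Appendix B: Soft quanta, and the existence of the ground state

We use Fröhlich's pull-through method [8] and a compactness argument in the spirit of [21]. That a bounded susceptibility can control critical infrared behaviour is an idea of Hasler, Hinrichs and Siebert [22]. Here the required bound holds at every coupling.

Throughout, $1/M$ and $p^2/M$ are bounded, $p/M$ is bounded away from one from below, and either $\mathbf p=0$ or (3) holds. Constants $C$ are uniform in these parameters and in $n$. By (13), $H_n(\mathbf p)$ has compact resolvent. It has a ground state $\Psi_n$ of energy $\mathcal E_n(\mathbf p)$, with $|\mathcal E_n(\mathbf p)|\le C$ and $\langle H_f\rangle\le C$.

First we bound the energy that can be gained by recoil, as in [10]. By (14), $e(\mathbf p)=\mathcal E_n(\mathbf p)-\mathcal E_n(0)$ lies between $0$ and $p^2/2M$. Using the ground state at any momentum $\mathbf p'$, of mean velocity $\mathbf v$, as a trial state,

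$$
e(\mathbf p'+\mathbf k)\le e(\mathbf p')+\mathbf v\cdot\mathbf k+k^2/2M.
$$

The choice $\mathbf k=-M\mathbf v$ shows that $v^2\le2e(\mathbf p')/M$. Hence $\sqrt e$ has Lipschitz constant at most $(2M)^{-1/2}$, and

$$
\mathcal E_n(\mathbf p-\mathbf k)\ge\mathcal E_n(\mathbf p)-pk/M. \tag{B1}
$$

For $k\le w$, the resolvent $\mathcal R(w,\mathbf k)=[H_n(\mathbf p-\mathbf k)-\mathcal E_n(\mathbf p)+w]^{-1}$ therefore has norm at most $C/w$. By (13) we also have $(\mathbf p-\mathbf k-\mathbf G)^2/2M\le\mathcal R^{-1}+C$.

Write $[a_j,H_0]=\omega_ja_j+l_j$ and $[a_j,\mathbf G]=\mathbf k_ja_j+\mathbf r_j$ in the truncated theory. Commuting $a_j$ through the eigenvalue equation gives

$$
a_j\Psi_n=\mathcal R(\omega_j,\mathbf k_j)\Big\{-l_j+\frac{(\mathbf p-\mathbf k_j-\mathbf G)\cdot\mathbf r_j}M+\frac{\mathbf k_j\cdot\mathbf r_j-\sum_i[r_{j,i},G_i]}{2M}\Big\}\Psi_n. \tag{B2}
$$

The operators $l_j$, $\mathbf r_j$ and $[r_{j,i},G_i]$ are linear in $q$ and $\pi$. Their coefficient vectors are $J_n\omega^{1/2}\mathcal C\omega^{1/2}e_j$, or the images of these under $J_nT_u$ and $J_nT_u^T$. Since $\langle H_f\rangle\le C$,

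$$
\|q(J_nf)\Psi_n\|+\|\pi(J_nf)\Psi_n\|\le C\big(|f|+|\omega^{-1/2}f|\big).
$$

Let $F$ be the Hilbert–Schmidt operator whose components are the operators $(1+\omega^{1/2})\,\mathcal C\,\omega^{1/2}$. Then (B2) has the form

$$
a_j\Psi_n=\mathcal L_n(\omega_j,\mathbf k_j)Fe_j,\qquad\|\mathcal L_n(w,\mathbf k)\|\le C\big(w^{-1}+w^{-1/2}\big), \tag{B3}
$$

where $\mathcal L_n$ is a linear map into $\mathcal F$. By the resolvent identity, it is Lipschitz in $(w,\mathbf k)$ for $\delta\le w\le1/\delta$ and $k\le\min(w,\Lambda)$, uniformly in $n$.

By (B3), the modes with $\omega_j>1/\delta$ contain at most $C\delta\|F\|_2^2$ quanta on average. Those with $\omega_j<\delta$ contain at most $C\|F\omega^{-1}1_{\omega<2\delta}\|_2^2$, because the vectors $\omega e_j/\omega_j$ are orthogonal and have norm at most two. By Appendix A, this last bound tends to zero with $\delta$ for the photons, and also for the oscillators under (3).

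It remains to treat the soft oscillators at $\mathbf p=0$ without (3). For these modes $e_j$ is real and $\mathbf k_j=0$. With $K_n=H_n(0)-\mathcal E_n(0)$, equation (B2) reads

$$
a_j\Psi_n=-\frac1{\sqrt2}(K_n+\omega_j)^{-1}(iD_j+D_j')\Psi_n,
$$

where $D_j$ and $D_j'$ are the derivatives of $H_n(0)-H_{f,n}$ with respect to $\pi_j$ and $q_j$.

Write $H_n(0)=\frac12\sum_\iota\mathcal X_\iota^2+U(q)$, where the $\mathcal X_\iota$ are the components of $\mathcal A^{1/2}y$ and of $\mathbf G/\sqrt M$. Then $D_j=\frac12\sum_\iota(c_\iota\mathcal X_\iota+\mathcal X_\iota c_\iota)$. The real functions $c_\iota(q)$ are the corresponding components of $\mathcal A^{-1/2}(\mathcal A-1)\omega^{1/2}e_j$, and the three functions $\langle\omega^{1/2}e_j,d_uz\rangle/\sqrt M$. In the state $\Psi_n$ they satisfy $\langle\sum c_\iota^2\rangle\le C|Fe_j|^2$.

Separating modulus and phase as in (14) shows that $\frac12\sum_\iota(\mathcal X_\iota+sc_\iota)^2+U\ge\mathcal E_n(0)$ for all real $s$. Evaluate this on $\Psi_n+s\Phi$. The term linear in $s$ must vanish, and the quadratic term gives

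$$
\langle\Phi,K_n\Phi\rangle+2\,\mathrm{Re}\langle\Phi,D_j\Psi_n\rangle+\tfrac12\Big\langle\sum c_\iota^2\Big\rangle\ge0.
$$

Optimizing over $\Phi$, we obtain $\|K_n^{-1/2}D_j\Psi_n\|^2\le\frac12\langle\sum c_\iota^2\rangle$. The same argument in the representation where $\pi$ is diagonal, with $\mathcal B$ and $d_u^T$ in place of $\mathcal A$ and $d_u$, applies to $D_j'$. Since $K_n(K_n+\omega_j)^{-2}\le1/4\omega_j$,

$$
\|a_j\Psi_n\|^2\le C|Fe_j|^2/\omega_j. \tag{B4}
$$

This gains one power of $\omega_j$ over (B3). As $F\omega^{-1/2}$ is Hilbert–Schmidt under (2) alone, the number of soft quanta again tends to zero with $\delta$. In all cases $\langle N\rangle\le C$.

To obtain compactness, fix $\delta$ and cover the remaining modes by finitely many dyadic cells $\Sigma$, so small that $\mathcal L_n$ varies by less than $\epsilon$ on each. On these modes the map $f\mapsto a(f)\Psi_n$ is within $\epsilon\|F\|_2$, in Hilbert–Schmidt norm, of $\sum_\Sigma\mathcal L_n^\Sigma F1_\Sigma J_n$, with uniformly bounded $\mathcal L_n^\Sigma$.

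For large $l$ the projection $J_l$ commutes with each $1_\Sigma$, and $\|F(1-J_l)\|_2\to0$. Thus the mean number of quanta outside $\mathfrak h_l$ tends to zero as $l\to\infty$, uniformly in $n$ and in the parameters. States with a bounded number of quanta, all in $\mathfrak h_l$, form a finite dimensional space. By Markov's inequality, the $\Psi_n$ therefore lie in one compact subset of $\mathcal F$.

Take a subsequence with $\Psi_n\to\Psi_\infty$ and $\mathcal E_n(\mathbf p)\to\mathcal E_\infty$. For $\Phi\in\mathcal D$,

$$
\langle H(\mathbf p)\Phi,\Psi_\infty\rangle=\mathcal E_\infty\langle\Phi,\Psi_\infty\rangle,\qquad\langle\Phi,H(\mathbf p)\Phi\rangle\ge\mathcal E_\infty\|\Phi\|^2. \tag{B5}
$$

Since $\mathcal D$ is a core, $\Psi_\infty$ is a normalized ground state.

For uniqueness at $\mathbf p=0$, represent $\mathcal F$ as the $L^2$ space of the Gaussian vacuum distribution of $q$, with $H_n$ acting trivially on the omitted modes. By (14), taking the modulus does not raise the energy, so the Beurling–Deny criterion shows that the resolvents of $H_n(0)$ below $-W/\kappa$ preserve positivity. So does their strong limit, the resolvent of $H(0)$. The positive and negative parts of any real ground state are then eigenvectors of the same energy.

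Suppose the positive part is non-zero, and let $S$ be the set on which it is positive. A non-negative function supported outside $S$ is orthogonal to it, and remains orthogonal and non-negative under the resolvent. Hence multiplication by $1_S$ commutes with $H(0)$.

Applying this to the constant function and using (13), we find that $1_S$ lies in the form domain of $H_f$. It therefore has a square integrable weak derivative along each direction in each $\mathfrak h_n$. Such a derivative of an indicator function vanishes, so $1_S$ is constant. Every real ground state thus has one strict sign almost everywhere, and no two can be orthogonal. This proves statement 1.

The ground states constructed above all lie in the same compact set. As $\mathbf p\to0$, or as $M\to\infty$ at fixed $\mathbf p$, the Hamiltonians converge on $\mathcal D$ to $H(0)$ or to $H_0$. The argument (B5) shows that each limit point is a ground state of the limiting operator, which by uniqueness is $\Psi$ or $\Omega$ up to a phase. Statements 2 and 3 follow.
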